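\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{[\hbar^{\pm1}]}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Observables of the RW model]{Quantum observables of the Rozansky--Witten model on 3-manifolds with boundary}
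\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Leung and Li quantized the Rozansky--Witten model with holomorphic symplectic target $X$. They identified the cohomology of its observables on a genus $g$ handle body with $\HH_g[[\hbar]]$, where $\HH_g=H^*(X,(\wedge^*T_X)^{\otimes g})$. We compute this cohomology, after inverting $\hbar$, on every compact connected oriented 3-manifold with non-empty boundary. For connected boundary of genus $g$ the answer is always $\HH_g((\hbar))$, and for compact $X$ there is no $\hbar$-torsion exactly when the manifold is a rational homology handle body. For general boundary the answer is the cohomology of a sheaf of polydifferential operators on $X$. This determines the algebra of observables on a thickened surface. For compact $X$ we also prove that correlation functions put the two sides of a connected separating surface in perfect duality.
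\end{abstract}

\maketitle

\section{Introduction}

Rozansky and Witten \cite{RW} attached a topological $\sigma$-model in dimension three to a hyperk\"ahler manifold $X$. Only the holomorphic symplectic structure of $X$ is needed, as Kontsevich \cite{Kon} and Kapranov \cite{Kap} showed. According to \cite[Section 5]{RW}, the Hilbert space of the model on a closed surface $\Sigma_g$ of genus $g$ should be
\[
\HH_g:=H^*(X,S_g),\qquad S_g:=(\wedge^*T_X)^{\otimes g}.
\]

Chan, Leung and Li \cite{CLL} constructed a Batalin--Vilkovisky (BV) quantization of the model in the sense of Costello \cite{Cos}, and studied its factorization algebra of observables \cite{CG}. Their main result \cite[Theorem 1.1, Corollary 1.2]{CLL} is that on a handle body $H_g$,
\begin{equation}\label{eq:CLL}
H^*(\Obs^q(H_g))\cong H^*(\Obs^{cl}(H_g))[[\hbar]]\cong\HH_g[[\hbar]].
\end{equation}
One expects more of a Hilbert space. It should not depend on the 3-manifold chosen to fill the surface. It should be a module over the observables on $\Sigma_g\times\mathbb R$, an algebra whose study is proposed in \cite[Remark 1.3]{CLL}. It should also be dual to the space attached to the other side of the surface. We prove all three properties, and we find the exact range of validity of \eqref{eq:CLL}.

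Throughout, $M$ is a closed connected oriented Riemannian 3-manifold, and $(X,\omega)$ is a connected holomorphic symplectic manifold of complex dimension $2n>0$. A \emph{domain} is a compact connected 3-dimensional submanifold $N\subset M$ with non-empty smooth boundary. Every compact connected oriented 3-manifold with non-empty boundary is a domain in its double. Observables on $N$ are understood to be observables on its interior.

\begin{thm}\label{thm:1}
Let $N$ be a domain whose boundary is connected of genus $g$.
\begin{enumerate}
\item There is an injective $\C[[\hbar]]$-linear map $\HH_g[[\hbar]]\to H^*(\Obs^q(N))$ whose cokernel is killed by a power of $\hbar$. In particular,
\[
H^*(\Obs^q(N))[\hbar^{-1}]\cong\HH_g((\hbar)).
\]
\item If $b_2(N)=0$, then $H^*(\Obs^q(N))\cong H^*(\Obs^{cl}(N))[[\hbar]]\cong\HH_g[[\hbar]]$.
\item If $b_2(N)>0$ and $X$ is compact, then $H^*(\Obs^q(N))$ has non-zero $\hbar$-torsion.
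\end{enumerate}
\end{thm}

So for compact $X$ and connected boundary, \eqref{eq:CLL} holds over $\C[[\hbar]]$ if and only if $N$ is a rational homology handle body. For example, the exterior of any knot in a rational homology sphere gives $\bigoplus_{p,q}H^q(X,\Omega^p_X)[[\hbar]]$.

To treat several boundary components, we use that the observables are $\mathbb Z$-graded, with $\hbar$ in degree $-2$. We write $\Obs(N)$ for the direct sum of the homogeneous pieces, whose product is $\Obs^q(N)$, and we put
\[
\mathbf H(N):=H^*(\Obs(N))[\hbar^{-1}].
\]
Let $\Diff(E_1,\dots,E_k;E_0)$ be the sheaf of holomorphic polydifferential operators from $E_1\times\dots\times E_k$ to $E_0$. By its cohomology we mean the direct limit over the order of the operators; for compact $X$ this is the usual cohomology.

\begin{thm}\label{thm:2}
Let $N$ be a domain with boundary components of genera $g_0,\dots,g_k$. Then
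\[
\mathbf H(N)\cong H^*\big(X,\Diff(S_{g_1},\dots,S_{g_k};S_{g_0})\big)\hh,
\]
and gluing along a boundary component corresponds to composition of operators. For a thickened surface there is an isomorphism of associative algebras
\[
\mathbf H(\Sigma_g\times[0,1])\cong H^*\big(X,\Diff(S_g;S_g)\big)\hh .
\]
Given any filling of $\Sigma_g$, it can be chosen so that the action on the observables of the filling is the standard action on $\HH_g\hh$.
\end{thm}

The precise form of the gluing statement is \eqref{eq:comp}.

\begin{thm}\label{thm:3}
Let $X$ be compact, and let a connected surface of genus $g$ cut $M$ into two domains $N_1$ and $N_2$. Then the correlation function
\[
\mathbf H(N_1)\times\mathbf H(N_2)\to\C\hh,\qquad (O_1,O_2)\mapsto\langle O_1\star O_2\rangle_M,
\]
is a perfect pairing between two copies of $\HH_g\hh$.
\end{thm}

The proofs rest on a second grading of the observables, which we call the \emph{excess}. Every term of the quantum differential except $\dbar$ raises it. Homological perturbation then reduces the observables to a Dolbeault complex. For connected boundary this complex has excess zero, so its differential can only be $\dbar$. For general boundary, the excess becomes minus the order of a differential operator. We take the quantization from \cite{CLL}, but we do not use \eqref{eq:CLL}, which is thus proved again.

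We now describe related work. Sawon \cite{Saw} used the Murakami--Ohtsuki theory to attach vectors in $\HH_g$ to 3-manifolds with connected boundary. There $\HH_g$ is the prescribed target of a weight system, and disconnected boundaries are left open. Moshayedi and Saccardo \cite{MS} proved master equations for a split form of the model on manifolds with boundary. Affine and cotangent targets are studied in \cite{BCR} and \cite{But}. Algebras of differential operator type arise from Kapustin--Witten theory in \cite{EGW}, and the observables of Chern--Simons theory are analysed in \cite{CFG}. To our knowledge, none of these works computes the observables considered here for a general target.

Several of our tools are borrowed. That a free theory on a closed manifold has cohomology of rank one is due to Gwilliam \cite{Gw} and Markarian \cite{Mar}, and Lemma \ref{lem:free} is the same computation. The splitting in Lemma \ref{lem:split} is adapted from \cite{CG}, and the passage to Dolbeault complexes is Fedosov's iteration \cite{Fed}. The excess refines the count that singles out trivalent diagrams in \cite{RW}.

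\begin{rmk}
Our isomorphisms depend on auxiliary choices, and we do not claim to construct a functorial topological field theory. We also do not compute the torsion in Theorem \ref{thm:1}(3).
\end{rmk}

Section \ref{sec:quant} recalls the quantization and introduces the excess. Section \ref{sec:free} treats the free theory. The three theorems are proved in Section \ref{sec:obs}.

\section{Quantization}\label{sec:quant}

We first fix notation and state what we take from \cite{CLL,CG}. We then determine how each ingredient of the theory affects the excess.

\subsection{Functionals}

Write $T=T_X$, and let $\A=\bigoplus\A^{p,q}$ be the smooth forms on $X$. Fix a torsion-free connection $\nabla=\nabla^{1,0}+\dbar$ on $T$ preserving $\omega$. Its curvature $R$ has types $(2,0)$ and $(1,1)$. On $\A(\widehat{\Sym}\,T^\vee)$, with fibre coordinates $y^i$, we have $\delta=dz^i\,\partial/\partial y^i$ and Fedosov's homotopy $\delta^{-1}$. The operator $1-\delta\delta^{-1}-\delta^{-1}\delta$ sets $y=dz=0$.

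In \cite[Section 2]{CLL} one solves the equation
\[
\delta I=R+\nabla I+\tfrac12\{I,I\},\qquad I=\sum_{m\ge3}I_m,\quad I_m\in\A^1(\Sym^mT^\vee).
\]
Its cubic part of type $(0,2)$ says that $\dbar I_3^{0,1}=0$. The fields are forms on $M$ with values in $T$. Let $\rho$ be the operation of evaluating a polynomial on a field and integrating over $M$. The classical interaction is
\[
I_{cl}=\tilde l_0+\sum_{m\geq3}\rho(I_m),\qquad \tilde l_0=\pm\rho(\omega_{ij}\,dz^i\,y^j).
\]
On functionals, $d$ is the operator induced by the de Rham differential of $M$, and $\delta$ is $dz^i$ times the derivative along the constant field $\partial/\partial z^i$.

\begin{defn}
A functional of \emph{type} $(p,q,i,m,\ell)$ is $\hbar^i$ times a continuous graded symmetric $m$-linear map from $\Omega^*(M)$ to $\A^{p,q}((T^\vee)^{\otimes m})$ which vanishes unless the degrees of its inputs add up to $\ell$. Its \emph{degree} and \emph{excess} are
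\[
\deg=p+q-2i-\ell,\qquad \eps=m-\ell+2p.
\]
Let $\OO(M)$ be the graded space which in each degree is the product over all types of that degree.
\end{defn}

In a fixed degree, $p,q,i,\ell$ are bounded. Hence $\eps$ is bounded below, and only finitely many types have a given excess. All completions below are taken degree by degree with respect to $\eps$.

\subsection{Effective interactions and observables}

For $0<L\le\infty$, let $\PP_L$ be the kernel of $\int_0^Ld^*e^{-t\square}dt$, where $\square$ is the Hodge Laplacian. It is a 2-form on $M\times M$, singular on the diagonal. A \emph{propagator} is a 2-form $P$ with the same symmetry which differs from $\PP_L$ by a smooth form. Then $dP=K_0-K_P$, where $K_0$ is the kernel of the identity and $K_P$ is smooth. Let $\partial_P$ and $\Delta_P$ be the contractions with $P\otimes\omega^{-1}$ and $K_P\otimes\omega^{-1}$. Cutting off $\PP_L$ gives propagators supported arbitrarily close to the diagonal, which we call \emph{small}.

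\begin{thm}[{\cite[Sections 3.1--3.3]{CLL}}]\label{thm:QME}
For $P=\PP_L$, let $I[P]$ be the Feynman sum over connected graphs without self-loops, with $I_{cl}$ at the vertices and $P$ on the edges. The integrals converge. Put
\[
\mathfrak D_P=d+\nabla+\hbar\Delta_P+C_P+\rho(R)/\hbar,
\]
where $C_P$ is the linear vector field on fields given, up to sign, by $R\otimes P$. Then, for $P'=\PP_{L'}$,
\[
e^{I[P']/\hbar}=e^{\hbar\partial_{P'-P}}e^{I[P]/\hbar},\qquad
\mathfrak D_{P'}e^{\hbar\partial_{P'-P}}=e^{\hbar\partial_{P'-P}}\mathfrak D_P,\qquad
\mathfrak D_Pe^{I[P]/\hbar}=0,
\]
and $\hat Q_P:=e^{-I[P]/\hbar}\,\mathfrak D_P\,e^{I[P]/\hbar}$ is a differential.
\end{thm}

The first two identities define $I[P]$ and $\mathfrak D_P$ for every propagator $P$, and $I[P]$ is given by the same Feynman sum. Expanding the conjugation and using $\PP_L\circ\PP_L=0$, one finds the same formula for $\mathfrak D_P$ with one change: $C_P$ also contains a multiple of the contraction with $\hbar R\otimes(P\circ P)$. Here $P\circ P$ is a smooth 1-form on $M\times M$.

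The renormalization group flow on $\OO(M)$ is
\[
W_P^{P'}O=e^{-I[P']/\hbar}\,e^{\hbar\partial_{P'-P}}\big(e^{I[P]/\hbar}O\big).
\]
It is a sum over connected graphs with one vertex labelled by $O$. An \emph{observable} is a family $O[P]\in\OO(M)$ with $W_P^{P'}O[P]=O[P']$. It is supported in an open set $U$ if, for each type, the component of $O[P]$ of that type is supported in a fixed compact subset of $U$ for all sufficiently small $P$. For non-compact $X$, support conditions are imposed locally on $X$. These observables form a complex $(\Obs(U),\hat Q)$.

For observables with disjoint supports, the factorization product is
\begin{equation}\label{eq:star}
(O_1\star O_2)[P]=\lim_{P'}W_{P'}^P\big(O_1[P']\,O_2[P']\big).
\end{equation}
The limit is taken over small $P'$ and is eventually constant in each type. The product is associative and $\A[\hbar]$-bilinear, and it satisfies the Leibniz rule \cite[Volume 2]{CG}.

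\begin{rmk}\label{rmk:local}
Each interaction vertex carries a 1-form on $X$, so no graph has more than $4n$ of them. Thus $W_P^{P'}$ and $\hat Q_P$ enlarge supports by at most a fixed multiple of the distance to which $P$ and $P'$ extend from the diagonal. This has two consequences.

First, supports can be tested on any shrinking family of propagators. So $\Obs^q(U)$, as defined with parametrices in \cite{CLL,CG}, is the product of the graded pieces of $\Obs(U)$.

Second, $\Obs(N)$ and the products inside it depend only on the metric near $N$. Indeed, suppose a neighbourhood of $N$ is embedded isometrically in another closed manifold. The two forms $\PP_L$ differ by a smooth form near $N\times N$, since both come from parametrices of the same elliptic operator there. So one can compute in both manifolds with small propagators that agree near $N\times N$.
\end{rmk}

\subsection{Admissible operators}

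All our complexes consist of sections over $X$ and carry a degree and an excess.

\begin{defn}
Let $A$ be an operator of degree $a$ which is linear over $\C[\hbar]$ and, locally on $X$, over antiholomorphic forms. We call $A$ \emph{admissible} if, for each $t$, its component raising $\eps$ by $a+t$ is a differential operator on $X$ of order at most $t$. In particular this component is zero for $t<0$. We call $A$ \emph{negligible} if, in addition, the part of each such component which preserves $q$ has order less than $t$. We write $A\approx A'$ if $A-A'$ is negligible. For multilinear operators we use the total order.
\end{defn}

A composite of admissible operators is admissible, and it is negligible if one factor is. A negligible operator of degree $a$ raises $\eps+q$ by at least $a+1$. The operators $\nabla^{1,0}$, $\delta$ and $\delta^{-1}$ are admissible, while $\dbar$ is not.

The \emph{flat part} $A^\flat$ of an admissible operator is the part of its component with $t=0$ which preserves $q$. It is defined pointwise on $X$ and is compatible with composition. An $\A[\hbar]$-linear operator is admissible exactly when it raises $\eps$ by at least its degree, and then $A\approx A^\flat$.

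The \emph{flat theory} has the same functionals as above, with flow $e^{\hbar\partial_{P'-P}}$ and differential $d+\hbar\Delta_P-\delta$. Omitting $\delta$ gives the \emph{free theory}.

\begin{lem}\label{lem:count}
\begin{enumerate}
\item $I[P]/\hbar$ has degree $0$ and excess at least $0$. Its part of excess $0$ is $\dbar$-closed, and its part with $\eps=q=0$ is $\tilde l_0/\hbar$.
\item $W_P^{P'}$ and $\hat Q_P-\nabla$ are $\A$-linear and admissible. Their flat parts are those of the flat theory, and their parts preserving $p+q$ are those of the free theory.
\item The component of $W_P^{P'}$ which preserves $\eps$ commutes with $\dbar$.
\end{enumerate}
\end{lem}

\begin{proof}
A vertex $\rho(I_m)/\hbar$ has $\ell=3$ and $p+q=1$. So it has degree $0$ and excess $m-3+2p\ge0$, with equality only for the $\dbar$-closed term $I_3^{0,1}$. The vertex $\tilde l_0/\hbar$ is holomorphic and has degree and excess $0$. Its input is a 3-form, so its contraction with a 2-form vanishes. An edge $\hbar\partial_P$ removes two inputs of total form degree two, and so preserves both degree and excess. This proves (1), (3) and the claims about $W$.

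The operators $d$ and $\hbar\Delta_P$ have degree $1$ and raise $\eps$ by $1$. A term of $C_P$ has degree $1$ and raises $\eps$ by $2p-1$, where $(p,q)=(1,1)$ or $(2,0)$ is the type of the curvature. Hence $C_P$ is negligible.

By the last identity of Theorem \ref{thm:QME}, $\hat Q_P$ is the sum of $d+\nabla+\hbar\Delta_P+C_P$ and of the contractions of one leg of $I[P]$ with the observable, along the kernels in $\Delta_P$ and $C_P$. These contractions raise $p+q$. By (1) they are negligible, except for that of $\tilde l_0$ along $K_P$. This one equals $-\delta$, because $K_P$ integrates to $1$ in either variable.
\end{proof}

We shall use the homological perturbation lemma in the following form; see \cite{Cra}. A \emph{contraction} of a complex with differential $\partial$ onto another consists of chain maps $\iota,\pi$ and a homotopy $h$ with
\[
\pi\iota=1,\qquad 1-\iota\pi=\partial h+h\partial,\qquad h\iota=0,\qquad \pi h=0,\qquad h^2=0.
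\]
If $(\partial+\tau)^2=0$ and the series converge, then
\begin{equation}\label{eq:HPL}
\iota'=\sum_{\nu\ge0}(-h\tau)^\nu\iota,\qquad \pi'=\sum_{\nu\ge0}\pi(-\tau h)^\nu,\qquad h'=\sum_{\nu\ge0}(-h\tau)^\nu h
\end{equation}
is a contraction from the differential $\partial+\tau$ to the differential $\partial+\pi\tau\iota'$.

Suppose a summand of $\tau$ commutes with $\iota,\pi,h$ in the graded sense. By the last three identities above, it disappears from \eqref{eq:HPL} and contributes only itself to the new differential. We then say that it \emph{drops out}.

\section{Free theory}\label{sec:free}

This section takes place at a single point $x\in X$, and we put $V=T_x$. We compute the cohomology of the free theory on a domain, and then study its behaviour under gluing.

\subsection{Free observables}

Regard a compactly supported $(3-i)$-form on the interior of $N$ as a smooth $i$-chain. It is a functional on $i$-forms, of degree $-i$ and excess $1-i$. Let $\F(N)$ be the symmetric algebra over $\C\hh$ on the smooth chains tensored with $V^\vee$. Its differential is $Q_0=d+\hbar\Delta$, where $\Delta$ is the contraction with $\int\alpha\wedge\beta$ and $\omega^{-1}$.

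An element $F\in\F(N)$ defines the observable $F[P]=e^{\hbar\partial_P}F$ of the free theory. This assignment is a chain map, since $dP=K_0-K_P$. By \eqref{eq:star} it sends products of elements with disjoint supports to factorization products. If $c$ is linear and $F$ is a cycle, then
\begin{equation}\label{eq:ward}
Q_0(cF)=(dc)F\pm\hbar\,\partial_cF,
\end{equation}
where $\partial_c$ is the derivation given by pairing with $c$.

Let $\partial N$ have $k+1$ components, of total genus $g$. Put $H_i=H_i(N;\C)$, so that $H_3=0$, and let $H_i^\partial\subset H_i$ be the image of $H_i(\partial N)$. By Lefschetz duality, $H_*^\partial$ is the radical of the intersection form, and
\[
H_0^\partial=H_0,\qquad \dim H_1^\partial=g,\qquad \dim H_2^\partial=k.
\]
Choose complements $H_i=H_i^\partial\oplus H_i'$ for $i=1,2$. Then $H_1'$ and $H_2'$ are dual to each other, of dimension $r=b_2(N)-k$.

The form $\omega$ and a basis of $H_1'$ give a parallel generator $\Theta_N$ of the top exterior power of $H_1'\otimes T^\vee$. Define holomorphic vector bundles
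\[
\E_t(N)=\Sym^t(H_2^\partial\otimes T^\vee)\otimes\wedge^*(H_1^\partial\otimes T^\vee)\cdot\Theta_N,\qquad \E(N)=\bigoplus_{t\ge0}\E_t(N).
\]
The bundle $\E_t(N)$ has excess $-t$. If $\partial N$ is connected, then $\E(N)=\E_0(N)\cong S_g$. We identify $\Sym(H_0\otimes V^\vee)$ with $\C[y]$.

Choose smooth cycles representing a basis of $H_*$. They define a chain map
\[
\iota:\big(\Sym(H_*\otimes V^\vee)\hh,\ \hbar\Delta\big)\to\F(N),
\]
where $\Delta$ on the left is given by the intersection form. We often omit $\iota$ from the notation.

\begin{lem}\label{lem:free}
The complex $(\Sym((H_1'\oplus H_2')\otimes V^\vee),\Delta)$ has an $Sp(V)$-invariant contraction onto $\C\Theta_N$ whose homotopy lowers the excess by one. Moreover, $\iota$ induces an isomorphism
\[
\C[y]\otimes\E(N)_x\hh\cong H^*(\F(N)).
\]
\end{lem}

\begin{proof}
Take odd generators $\xi_a$ and even generators $\eta_a$, for $1\le a\le 2nr$, with $\Delta=\sum\partial_{\xi_a}\partial_{\eta_a}$. Let
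\begin{equation}\label{eq:u}
u=\sum_a\eta_a\xi_a .
\end{equation}
On a monomial, $\Delta u+u\Delta$ acts by the number of $\eta$'s plus the number of missing $\xi$'s. This number is zero only on $\C\Theta_N$. Dividing $u$ by it gives the homotopy.

The map $\iota$ is a quasi-isomorphism, because it is one on the associated graded for the filtration by the number of factors. Since $H_*^\partial$ is the radical, the second claim follows from the first.
\end{proof}

When $\partial N$ is connected, we write $\lambda_N:H^*(\F(N))\to\E(N)_x\hh$ for the map which sets $y=0$.

\subsection{Gluing}\label{sec:filling}

Let $N$ have boundary components $\Sigma_0,\dots,\Sigma_k$. A \emph{filling} of $N$ is a family of disjoint domains $N_1,\dots,N_k$ with $\partial N_j=N\cap N_j=\Sigma_j$. Then
\[
N_0:=N\cup N_1\cup\dots\cup N_k
\]
is a domain with boundary $\Sigma_0$. Put $E_j=\E(N_j)\cong S_{g_j}$ for $0\le j\le k$.

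\begin{prop}\label{prop:glue}
Let $t\ge0$, and let $Y_t$ be the part of $\bigotimes_{j=1}^k(\C[y]\otimes E_{j,x})$ of total degree $t$ in the variables $y$. Then the map
\begin{align*}
\psi:\E_t(N)_x\hh&\to\operatorname{Hom}(Y_t,E_{0,x})\hh,\\
\psi(a)(F_1\otimes\dots\otimes F_k)&=\lambda_{N_0}[aF_1\cdots F_k],
\end{align*}
is bijective.
\end{prop}

\begin{proof}
Both sides are graded free $\C\hh$-modules of rank $2^{2n(g_0+\dots+g_k)}\dim\Sym^t\C^{2nk}$. So it suffices to show that no non-zero homogeneous $a$ has $\psi(a)=0$.

Call a cycle $a\in\F(N)$ \emph{null} if $aF_1\cdots F_k$ is exact in $\F(N_0)$ for all cycles $F_j\in\F(N_j)$.

\emph{Step 1: if $\psi(a)=0$, then $a$ is null.} The complexes $\F$ are graded by excess, and $\lambda_{N_0}$ vanishes outside excess $0$. By Lemma \ref{lem:free}, it follows that $\lambda_{N_0}[aF_1\cdots F_k]=0$ for all cycles $F_j$. The derivative along a constant field is a derivation and a chain map. It kills $a$, and it acts on $H^*(\F(N_0))$ as a derivative in $y$. Hence all Taylor coefficients of $[aF_1\cdots F_k]$ at $y=0$ vanish.

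\emph{Step 2: let $a$ be null, and let $z$ be a linear cycle supported in a collar of $\Sigma_j$ that misses the support of $a$. Then $za$ is null.} Put $F=F_1\cdots F_k$. Suppose that $z-z'=dc$, where the support of $c$ misses those of $a$ and $F$. Then $zaF$ and $z'aF$ are cohomologous, by \eqref{eq:ward}.

If $j\ge1$, we move $z$ in this way across $\Sigma_j$, to a cycle $z'$ in $N_j$ outside the support of $F_j$. Then $z'F_j$ is a cycle of $\F(N_j)$, so $z'aF$ is exact. If $j=0$, write $aF=Q_0G$, and move $z$ towards $\Sigma_0$ until it misses the support of $G$. Then $z'aF=\pm Q_0(z'G)$.

\emph{Step 3: if a non-zero homogeneous $a\in\E_t(N)_x\hh$ is null, then $\Theta_N$ is null.} Let $\gamma$ be a closed $V^\vee$-valued form on $N$. Let $\chi$ be a compactly supported function on the interior which equals $1$ outside a thin collar of $\partial N$, and put $c=\chi\gamma$. Then $dc$ is a sum of cycles as in Step 2. By \eqref{eq:ward}, $\partial_ca$ is null.

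On the chosen representatives, $\partial_c$ is the pairing with the class of $\gamma$. So every linear functional on $H_*\otimes V^\vee$ arises in this way. Hence all partial derivatives of $a$ with respect to the generators in $H_*^\partial\otimes V^\vee$ are null. One of the iterated derivatives is a unit times $\Theta_N$.

\emph{Step 4: $\Theta_N$ is not null.} The space $H_1'(N)$ injects into $H_1(N_0)/H_1^\partial(N_0)$, because it pairs non-degenerately with $H_2'(N)$. By the Mayer--Vietoris sequence, $H_1(N_0)$ is spanned by the images of $H_1(N)$ and of the $H_1(N_j)$ with $j\geq1$. A class of $H_1(\Sigma_j)$ comes from $H_1(N_j)$ if $j\ge1$, and it lies in $H_1^\partial(N_0)$ if $j=0$.

So a basis of $H_1'(N)$ can be completed, by classes represented in $N_1,\dots,N_k$, to a basis of a complement of $H_1^\partial(N_0)$. Let $F_j$ be the product of the generators belonging to the classes added in $N_j$. It is a cycle, since it involves only 1-cycles. The product $\Theta_NF_1\cdots F_k$ is, up to a non-zero scalar, the element $\Theta_{N_0}$ for this choice of complement and representatives. By Lemma \ref{lem:free} it is not exact.
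\end{proof}

\section{Observable theory}\label{sec:obs}

We now return to the interacting theory. Section \ref{sec:reduce} replaces the observables on a domain by a Dolbeault complex. The remaining three subsections prove Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} in turn.

\subsection{Reduction to a Dolbeault complex}\label{sec:reduce}

Fix a domain $N$ with interior $U$, together with the choices made in Section \ref{sec:free}. Let $\OO(N)\subset\OO(M)$ consist of the functionals whose components have compact support in $U$. Define
\begin{align*}
\mathsf B(N)&=\A\big(\widehat{\Sym}(H_*\otimes T^\vee)\big)[\hbar],\\
\mathsf C(N)&=\A^{0,*}\big(\Sym((H_1\oplus H_2)\otimes T^\vee)\big)[\hbar],\\
\mathsf E(N)&=\A^{0,*}(\E(N))\hh .
\end{align*}

Since $U$ has a finite good cover, $\Omega^*(U)$ has a continuous contraction onto its cohomology. We may take the projection to be integration against our chosen cycles. Symmetrized tensor powers then give a contraction $(\iota,\pi,h)$ of $(\OO(N),d)$ onto $(\mathsf B(N),0)$. It acts only on the variables in $U$. So it is $\A[\hbar]$-linear and commutes with $\nabla$. The maps $\iota$ and $\pi$ preserve $\eps$, and $h$ lowers $\eps$ by one.

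\begin{lem}\label{lem:split}
There is an $\A[\hbar]$-linear bijection $\sigma:\OO(N)\to\Obs(N)$ with the following properties, where we use $\sigma$ to identify the two spaces.
\begin{enumerate}
\item $\hat Q-d$ raises $p+q+i$.
\item The operator $\hat Q-\nabla$, the maps $O\mapsto O[P]$ and the factorization products are $\A$-linear and admissible. Their flat parts are those of the flat theory, and their parts preserving $p+q$ are those of the free theory.
\item The flat part of $F\mapsto(\iota F)[P]$ is $e^{\hbar\partial_P}\iota$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose compactly supported functions $\chi_1,\chi_2,\dots$ on $U$ such that, on any compact subset, $\chi_a=1$ for all large $a$. Let $\chi_a^*$ multiply every input of a functional by $\chi_a$, and put $\chi_0^*=0$. By Remark \ref{rmk:local} we can choose propagators $P_a$ so small that the flow from $P_a$ to any smaller propagator keeps the supports of $\chi_{a-1}$, $\chi_a$ and the chosen cycles inside a compact subset of $U$. Define $\sigma(O)[P]=\sigma_PO$, where
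\[
\sigma_PO=W_{P_1}^P\big(e^{\hbar\partial_{P_1}}\iota\pi O\big)+\sum_{a\geq1}W_{P_a}^P(\chi_a^*-\chi_{a-1}^*)(O-\iota\pi O).
\]
In each type the sum is finite, locally on $X$. So $\sigma(O)\in\Obs(N)$.

Modulo terms raising $p+q+i$, the flow is the identity. Thus $\sigma_P$ is the inclusion modulo such terms. Conversely, the leading term of an observable with respect to $p+q+i$ does not depend on $P$ and lies in $\OO(N)$. Since $p+q+i$ is bounded in each degree, $\sigma$ is bijective, and (1) follows.

By Lemma \ref{lem:count}, $\sigma_P$ is admissible, and its flat part is the same construction in the flat theory. This gives (3). The component of $\sigma_P$ preserving $\eps$ commutes with $\dbar$. That component and $\sigma_P^\flat$ are both injective, being inclusions modulo terms raising $p+q+i$. In particular, $O$ has excess at least $\eps_0$ whenever $\sigma_PO$ does.

Now compare components in $\hat Q_P\sigma_P=\sigma_P\hat Q$. We find that $\hat Q$ does not lower $\eps$, and that its component preserving $\eps$ is $\dbar$. So the $\A$-linear operator $\hat Q-\nabla$ is admissible. Its flat part satisfies the same equation in the flat theory, and its part preserving $p+q$ satisfies it in the free theory. By injectivity, these equations determine them. The same comparison in \eqref{eq:star} proves the claims about products.
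\end{proof}

\begin{prop}\label{prop:reduce}
There are admissible contractions of $\Obs(N)$ onto $\mathsf B(N)$, of $\mathsf B(N)$ onto $\mathsf C(N)$, and of $\mathsf C(N)[\hbar^{-1}]$ onto $\mathsf E(N)$. The differentials on $\mathsf B(N)$, $\mathsf C(N)$ and $\mathsf E(N)$ are, respectively,
\[
\nabla-\delta+\hbar\Delta+\mathsf n_1,\qquad \dbar+\hbar\Delta+\mathsf n_2,\qquad \dbar+\mathsf n_3.
\]
Here the $\mathsf n_j$ are negligible, and $\mathsf n_1$ raises $p+q$. The composite contraction $(\kappa_N,\pi_N,h_N)$ of $\Obs(N)[\hbar^{-1}]$ onto $\mathsf E(N)$ satisfies
\begin{equation}\label{eq:taylor}
\kappa_N\approx\iota\circ\sum_{t\ge0}(\delta^{-1}\nabla^{1,0})^t,\qquad \pi_N\approx\pi_N^\flat .
\end{equation}
If $\partial N$ is connected, then $\pi_N^\flat$ agrees with $\lambda_N$ on the cycles of $\F(N)$.
\end{prop}

\begin{proof}
We apply \eqref{eq:HPL} three times.

\emph{Step 1.} Start from the contraction of $(\OO(N),d)$, and take $\tau=\hat Q-d$. The series are finite in each degree, by Lemma \ref{lem:split}(1). The summand $\nabla$ drops out, so the resulting maps are $\A$-linear and admissible. Lemma \ref{lem:split}(3) gives
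\[
(\tau-\nabla)^\flat\iota=\iota(\hbar\Delta-\delta),
\]
and $h$ kills the right side. Hence $\iota'\approx\iota$, and the new differential has the stated form. The terms preserving $p+q$ come from the free theory and belong to the flat part. So $\mathsf n_1$ raises $p+q$.

\emph{Step 2.} Since $H_3=0$, the operator $\Delta$ does not involve $y$. Thus $-\delta^{-1}$ contracts $(\mathsf B(N),\hbar\Delta-\delta)$ onto $(\mathsf C(N),\hbar\Delta)$, with the projection that sets $y=dz=0$. Take $\tau=\nabla+\mathsf n_1$. The summand $\dbar$ drops out. The series converge, because $\delta^{-1}\nabla^{1,0}$ and $\delta^{-1}\mathsf n_1$ raise $\eps+q$.

Up to negligible terms, the new inclusion is $\sum(\delta^{-1}\nabla^{1,0})^t$. The projection kills the image of $\nabla^{1,0}$. So every correction to the projection, and every correction to the differential other than $\dbar$, contains $\mathsf n_1$ and is negligible.

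\emph{Step 3.} Dividing the homotopy of Lemma \ref{lem:free} by $\hbar$, we obtain a holomorphic contraction of $(\mathsf C(N)[\hbar^{-1}],\hbar\Delta)$ onto $(\mathsf E(N),0)$. Take $\tau=\dbar+\mathsf n_2$. Again $\dbar$ drops out, and all other corrections are negligible. The series are finite on each element, because $\eps+q\le2n$ on $\mathsf C(N)$.

Composing the three steps gives \eqref{eq:taylor}. The map $\pi_N^\flat$ kills multiples of $dz$ and is a chain map on the flat theory. It is therefore also a chain map on the free theory. It sends $\iota(f(y)s)$ to $f(0)s$, for $s\in\E(N)_x$. By Lemma \ref{lem:free}, this proves the last claim.
\end{proof}

\subsection{Local quantum observables: connected boundary}

\begin{proof}[Proof of Theorem \ref{thm:1}]
All elements of $\mathsf C(N)$ have excess at most $0$, while $\hbar\Delta+\mathsf n_2$ raises the excess. So on the part of excess $0$, which is $\A^{0,*}(\wedge^*(H_1\otimes T^\vee))[\hbar]$, the differential is $\dbar$.

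Since $\partial N$ is connected, $\E(N)\cong S_g$ has excess $0$. Hence $\mathsf n_3=0$, and
\begin{equation}\label{eq:incl}
\big(\A^{0,*}(\E(N))[\hbar],\dbar\big)\hookrightarrow\mathsf C(N)
\end{equation}
is a chain map. After inverting $\hbar$, it is the inclusion of Step 3 above, because $\mathsf n_2$ vanishes on its image. It therefore induces a map
\[
\kappa_*:\HH_g[\hbar]\to H^*(\Obs(N))
\]
which becomes an isomorphism when $\hbar$ is inverted. In particular, $\kappa_*$ is injective.

(1) We first bound the torsion. Write $\mathsf B=\mathsf B(N)$ and $\mathsf T=\mathsf B[\hbar^{-1}]/\mathsf B$. The torsion of $H^{j+1}(\mathsf B)$ is the image of $H^j(\mathsf T)$. Filter these complexes by $p+q$. This filtration has $4n+1$ steps, and the graded differential is $\hbar\Delta$.

By Lemma \ref{lem:free}, $(\mathsf B,\hbar\Delta)$ is the direct sum of two complexes. The first is $\A(\widehat{\Sym}\,T^\vee\otimes\E(N))[\hbar]$ with zero differential. On the second, $\hbar$ is null-homotopic. The first summand contributes nothing to $\operatorname{gr}\mathsf T$ in degrees $j\le-2nb_1(N)$. In those degrees $\hbar$ therefore kills $H^j(\operatorname{gr}\mathsf T)$, and so $\hbar^{4n+1}$ kills $H^j(\mathsf T)$. As $\mathsf B$ vanishes in degrees above $4n$, one fixed power of $\hbar$ kills all the torsion of $H^*(\mathsf B)$.

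Next, a homogeneous class has degree at most $4n$, and $H^*(X,\E(N))$ lies in degrees at least $-2nb_1(N)$. So the image of the class in $\HH_g\hh$ has a pole of bounded order. A fixed power of $\hbar$ thus moves every class into the sum of the torsion and the image of $\kappa_*$. Hence the cokernel of $\kappa_*$ is killed by a power of $\hbar$. Taking the product over all degrees proves (1).

(2) If $b_2(N)=0$, then \eqref{eq:incl} is an equality. This gives $H^*(\Obs^q(N))\cong\HH_g[[\hbar]]$. The classical complex is $\OO(N)/\hbar$ with differential $d+\nabla+\{I_{cl},-\}$. By the count in Lemma \ref{lem:count}, $\{I_{cl},-\}$ raises $p+q$, is admissible, and has flat part $-\delta$. So Steps 1 and 2 of Proposition \ref{prop:reduce} apply to this complex, and give $H^*(\Obs^{cl}(N))\cong\HH_g$.

(3) Since $X$ is compact with trivial canonical bundle, there is a form $\beta\in\A^{0,2n}$ which is not $\dbar$-exact. It is a cycle of degree $2n$ in $\mathsf C(N)$. An element of degree $2n-1$ contains no class from $H_2$, so its differential is $\dbar$. Hence $[\beta]\ne0$.

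Let $u$ be as in \eqref{eq:u}, where now $r=b_2(N)>0$. The element $\beta u$ is killed by $\dbar$. It has $\eps+q=2n-1$, and $\mathsf n_2$ raises $\eps+q$ by at least $2$, so $\mathsf n_2$ kills it too. Its differential is therefore
\[
\hbar\Delta(\beta u)=2nr\,\hbar\beta.
\]
Thus $\hbar[\beta]=0$.
\end{proof}

\subsection{Local quantum observables: several boundary components}

By Remark \ref{rmk:local}, we may replace $M$ by the closed manifold obtained by capping off $N$. So we can assume that $N$ has a filling, and we use the notation of Section \ref{sec:filling}. Write $(\kappa_j,\pi_j,h_j)$ for the contraction attached to $N_j$. The differential on each $\mathsf E(N_j)$ is $\dbar$.

Let $\D_t\subset\Diff(E_1,\dots,E_k;E_0)$ be the vector bundle of operators of total order at most $t$, and put $\A^{0,*}(\D)=\bigcup_t\A^{0,*}(\D_t)$. The elements of $\A^{0,*}(\D_t)$ are exactly the polydifferential operators of total order at most $t$ between the Dolbeault complexes which are linear over antiholomorphic forms. The differential is the commutator with $\dbar$.

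For $O\in\Obs(N)[\hbar^{-1}]$ and $s_j\in\mathsf E(N_j)$, define
\[
\Psi(O)(s_1,\dots,s_k)=\pi_0\big(O\star\kappa_1s_1\star\dots\star\kappa_ks_k\big).
\]
All the maps in this formula are admissible, and the inputs $s_j$ and the output have excess $0$. So if $O$ has excess at least $-t$, then $\Psi(O)$ has order at most $t$. We obtain a chain map
\[
\Psi:\Obs(N)[\hbar^{-1}]\to\A^{0,*}(\D)\hh .
\]

\begin{prop}\label{prop:Psi}
The map $\Psi\kappa_N:\mathsf E(N)\to\A^{0,*}(\D)\hh$ is an isomorphism of complexes.
\end{prop}

\begin{proof}
Give $\A^{0,q}(\E_t(N))$ and $\A^{0,q}(\D_t)$ the filtration degree $q-t$. Both decreasing filtrations are exhaustive and vanish above $2n$. For $a\in\A^{0,q}(\E_t(N))$, the operator $\Psi\kappa_Na$ has form degree at least $q$ and order at most $t$. So $\Psi\kappa_N$ is filtered. On the associated graded, it sends $a$ to the symbol of order $t$ of the part of form degree $q$.

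Negligible terms do not contribute to this symbol. By \eqref{eq:taylor} and Lemma \ref{lem:split}, the remaining terms are
\[
\pi_0^\flat\Big((\delta^{-1}\nabla^{1,0})^{t_0}a\cdot\prod_{j=1}^k(\delta^{-1}\nabla^{1,0})^{t_j}s_j\Big),\qquad t_0+t_1+\dots+t_k=t,
\]
where the product is taken in the free theory. Only those with $t_0=0$ have order $t$ in the $s_j$. Moreover,
\[
(\delta^{-1}\nabla^{1,0})^{\nu}s=\frac1{\nu!}\,y^{i_1}\cdots y^{i_\nu}\,\nabla_{i_1}\cdots\nabla_{i_\nu}s .
\]
Since $\pi_0^\flat=\lambda_{N_0}$ on cycles, the symbol at each point is $\psi(a)$. By Proposition \ref{prop:glue}, the map on the associated graded is bijective. Hence so is $\Psi\kappa_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The first isomorphism is induced by $\Psi$, by Propositions \ref{prop:reduce} and \ref{prop:Psi}.

Let $N'$ be a further domain, with a filling of which $N_0$ is one member. Then $N'\cup N$ is filled by $N_1,\dots,N_k$ together with the other members of that filling. For cycles $O'$ on $N'$ and $O$ on $N$, we claim that
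\begin{equation}\label{eq:comp}
[\Psi(O'\star O)]=[\Psi(O')]\circ[\Psi(O)],
\end{equation}
where the composition is in the argument belonging to $N_0$.

By associativity, the formula for $\Psi(O'\star O)$ is obtained from that for $\Psi(O')\circ\Psi(O)$ by deleting the factor $\kappa_0\pi_0$. Now $1-\kappa_0\pi_0=\hat Qh_0+h_0\hat Q$. So the difference is, up to sign, $\dbar$ of the operator obtained by putting $h_0$ in place of $\kappa_0\pi_0$. That operator is polydifferential, because $h_0$ is admissible. This proves \eqref{eq:comp}.

Finally, let $N=\Sigma_g\times[0,1]$ be filled by $N_1$ along $\Sigma_g\times\{0\}$. Let $\Psi_{a,b}$ be the map attached to the slab $\Sigma_g\times[a,b]$, filled by $N_1\cup\Sigma_g\times[0,a]$. Use the same complements and representatives for all these fillings, so that their bundles $\E$ are all the same copy of $S_g$.

The operator $J_{a,b}=\Psi_{a,b}(1)$ has order zero, and its part of form degree zero is the identity. So it is invertible. Let $O'$ be a class on the upper half of $N$, and $O$ a class on the lower half. Then \eqref{eq:comp} gives the following identities in cohomology:
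\[
\Psi_{0,1}(O')=\Psi_{\frac12,1}(O')J_{0,\frac12},\qquad \Psi_{0,1}(O)=J_{\frac12,1}\Psi_{0,\frac12}(O),\qquad J_{0,1}=J_{\frac12,1}J_{0,\frac12}.
\]
In particular, the inclusion of either half induces an isomorphism on $\mathbf H$. The product on $\mathbf H(N)$ is given by $O'\star O$, and
\[
\Psi_{0,1}(O'\star O)=\Psi_{\frac12,1}(O')\Psi_{0,\frac12}(O)=\Psi_{0,1}(O')\,J_{0,1}^{-1}\,\Psi_{0,1}(O).
\]
Therefore $J_{0,1}^{-1}\Psi_{0,1}$ is an isomorphism of algebras. Since $J_{0,1}$ represents the inclusion $N_1\subset N_0$, this isomorphism carries the action on $\mathbf H(N_1)$ to the standard action on $\HH_g\hh$.
\end{proof}

\subsection{Global quantum observables and correlation functions}

Let $X$ be compact. We recall the correlation function from \cite[Section 4.3]{CLL}. Functions of harmonic fields have even generators from $H_0(M)$ and $H_2(M)$, and odd generators from $H_1(M)$ and $H_3(M)$. Let $\Theta_M$ be the product of all the odd generators, normalized by $\omega$ and an integral basis. It is parallel and has excess $-4n$.

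For $O\in\Obs(M)$, restrict $e^{I[\PP_\infty]/\hbar}O[\PP_\infty]$ to harmonic fields. Let $\ev(O)\in\A\hh$ be the coefficient of the monomial $\Theta_M$ in the result. Then
\[
\langle O\rangle_M=|H_1(M;\mathbb Z)_{\mathrm{tors}}|\int_X\ev(O).
\]

The map $\ev$ is a chain map to the de Rham complex of $X$. Indeed, on harmonic fields $\mathfrak D_{\PP_\infty}$ becomes $\nabla+\hbar\Delta+\rho(R)/\hbar$. Each term of $\Delta$ removes an odd generator, and each term of $\rho(R)$ contains an even one. So neither contributes to the coefficient of $\Theta_M$. By Lemma \ref{lem:count}(1), the map $O\mapsto\ev(O)\Theta_M$ is admissible.

\begin{proof}[Proof of Theorem \ref{thm:3}]
For $s_j\in\mathsf E(N_j)$, put
\[
B(s_1,s_2)=\ev(\kappa_1s_1\star\kappa_2s_2).
\]
The inputs have excess $0$, whereas $\A^{p,q}\Theta_M$ has excess $2p-4n\le0$. By admissibility, $B$ has order zero and takes values in $\A^{2n,*}\hh$. Thus
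\[
B=\sum_{q\ge0}B_q,\qquad B_q\in\A^{0,q}(E_1^\vee\otimes E_2^\vee\otimes K_X)\hh,
\]
where $E_j=\E(N_j)$. Since $B$ is a chain map, each $B_q$ is $\dbar$-closed.

We show that $B_0$ is non-degenerate at each point. By Lemma \ref{lem:split} and \eqref{eq:taylor}, we have $B_0(s_1,s_2)=\ev^\flat(s_1s_2)$. Here $\ev^\flat$ is defined like $\ev$, with $\tilde l_0$ in place of $I[\PP_\infty]$, and it kills the boundaries of the flat theory.

Remove from the interior of $N_1$ a small open ball which misses the chosen cycles, and call the result $N$. Then $N$ is filled by $N_2$, the domain $N_0$ is the complement of the ball in $M$, and
\[
\E_0(N)=E_1,\qquad \E(N_0)=\OO_X\Theta_{N_0}.
\]
The element $s_1s_2$ involves only 1-cycles, so it is a cycle of the flat theory on $N_0$. Take the flat part of the identity $1-\kappa_0\pi_0=\hat Qh_0+h_0\hat Q$. It shows that $s_1s_2$ is cohomologous in the flat theory to $\lambda_{N_0}[s_1s_2]=\psi(s_1)(s_2)$, which is a multiple of $\Theta_{N_0}$.

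Now $\Theta_{N_0}$ supplies all the odd generators from $H_1(M)$, and $e^{\tilde l_0/\hbar}$ supplies those from $H_3(M)$. Hence $\ev^\flat(\Theta_{N_0})$ is a non-zero multiple of $\hbar^{-2n}\omega^n$. Proposition \ref{prop:glue} with $t=0$ now shows that $B_0$ is non-degenerate.

Let $s_j$ represent a class in $H^{q_j}(X,E_j)$. The integral $\int_XB(s_1,s_2)$ vanishes if $q_1+q_2>2n$. If $q_1+q_2=2n$, it is the Serre pairing defined by $B_0$, which is perfect. So the matrix of the pairing is block triangular, with diagonal blocks invertible over $\C\hh$. The pairing is therefore perfect.
\end{proof}

\end{document}
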